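# Noetherian Hecke–Kiselman algebras of arbitrary mixed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okniński and Wiertel determined the oriented graphs whose Hecke–Kiselman algebra is Noetherian. We extend their theorem to all mixed graphs, where arrows and unoriented edges may both occur. The proof rests on a normal form theorem that solves the word problem in every Hecke–Kiselman monoid. We also show that finiteness of a Hecke–Kiselman monoid is decidable, which makes the Noetherian criterion effective.

## 1. Introduction

A *mixed graph* $\Theta$ is a finite set $V$ in which any two distinct vertices satisfy exactly one of $s\perp t$ (not connected), $s\sim t$ (an edge), $s\to t$, $t\to s$ (an arrow). The *Hecke–Kiselman monoid* $M=\mathrm{HK}_\Theta$ of Ganyushkin and Mazorchuk [GM] is generated by $V$, with relations
$$s^2=s,\qquad st=ts\ \ (s\perp t),\qquad sts=tst\ \ (s\sim t),\qquad sts=tst=st\ \ (s\to t).$$

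The *Coxeter components* of $\Theta$ are the connected components left after erasing all arrows. A *directed cycle* is a cyclic sequence of at least three distinct vertices $v_i$ with $v_i\to v_{i+1}$ or $v_i\sim v_{i+1}$ for every $i$. We call $\Theta$

- *critical* if it is a directed cycle with no further connections, or an unoriented diagram of type $\tilde D_n$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$;
- *admissible* if it has no directed cycle and all its Coxeter components are Dynkin diagrams of type $A$, $D$ or $E$.

### Previous results

*Oriented graphs.* Okniński and Wiertel [OW1] proved that, over a field $K$, the algebra $K[M]$ is Noetherian if and only if each connected component is acyclic or an oriented cycle. They later showed that the algebra of an oriented cycle is semiprime and finite over its centre [OW2]. Normal forms are due to Męcel and Okniński [MO], who also proved that they form a regular language, and to Aragona and D'Andrea [AD2], extending [KM]. Lebed [Le] gave another normal form for cycles.

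*Unoriented graphs.* Here $K[M]$ is a $0$-Hecke algebra. Vignéras [Vi] proved that affine Hecke algebras are finite over their centres, even at parameter $0$. Hultman [Hu] proved that the weak order of an infinite irreducible non-affine Coxeter group has an infinite antichain. Together these results settle the Noetherian question for unoriented graphs.

*Mixed graphs.* Aragona and D'Andrea [AD1] showed that admissibility is necessary but not sufficient for $M$ to be finite, and they settled finiteness for $|V|\le4$. The general finiteness problem is recorded as open in [AD1, MO]. To my knowledge, neither a normal form nor a Noetherian criterion was known for general mixed graphs.

### New results

**Theorem A.** *Let $\Theta$ be a mixed graph and $K$ a nonzero commutative Noetherian ring. The following are equivalent.*

1. *$K[M]$ is right Noetherian.*
2. *$K[M]$ is left Noetherian.*
3. *$K[M]$ is a finitely generated module over its centre.*
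4. *Every connected component of $\Theta$ is critical or has a finite Hecke–Kiselman monoid.*

An oriented graph has a finite monoid exactly when it is acyclic, so this contains the main theorem of [OW1].

To state the normal form, define a *block* to be one of the following words:

- a letter $c$ with $s\perp c$, a block *from $s$ to $s$*;
- a word $ts$ with $s\sim t$, a block *from $s$ to $t$*;
- a letter $c$ with $s\to c$, an *arrow block* from $s$ to $s$.

A *channel* from $s_0$ to $s_k$ is a word $b_1\cdots b_k$, $k\ge0$, where $b_i$ is a block from $s_{i-1}$ to $s_i$. The $s_i$ are its *tokens*. It is *plain* if it has no arrow blocks. *Dual channels* are defined in the same way, with $c\to s$ in place of $s\to c$.

*Braid moves* are the replacements $st\leftrightarrow ts$ for $s\perp t$ and $sts\leftrightarrow tst$ for $s\sim t$. We write $\approx$ for the equivalence they generate. The *cancellations* are
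$$szt\mapsto sz\quad(z\text{ a channel from }s\text{ to }t),\qquad szt\mapsto zt\quad(z\text{ a dual channel from }s\text{ to }t).$$
A word is *reduced* if no braid-equivalent word has a factor to which a cancellation applies.

**Theorem B.** *For every mixed graph, braid moves and cancellations preserve the element of $M$ represented by a word. Two reduced words represent the same element if and only if they are braid equivalent. Hence the reduced words are exactly the shortest representatives, and the word problem in $M$ is solvable.*

**Theorem C.** *If $\Theta$ is admissible, the reduced words are accepted by a finite automaton computable from $\Theta$. Consequently, given any mixed graph, one can decide whether $M$ is finite and whether $K[M]$ is Noetherian.*

Theorem C is an algorithm; I do not give a list of all graphs with finite monoid. Theorem A does, however, produce explicit families of such graphs.

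**Corollary D.** *Suppose that the underlying unoriented graph of $\Theta$ is an extended Dynkin diagram. Then $M$ is finite unless $\Theta$ is critical. In particular, orienting any single edge of $\tilde D_n$ or $\tilde E_n$ makes the monoid finite.*

## 2. An auxiliary Coxeter group

See [BB] for the standard facts used here. Let $W$ be the Coxeter group on $V$ with $m(s,t)=2,3,\infty$ for unconnected pairs, edges and arrows respectively. It acts on the span of the simple roots $\alpha_s$ by $t\gamma=\gamma-B(\gamma,\alpha_t)\alpha_t$, where $B(\alpha_s,\alpha_s)=2$ and $B(\alpha_s,\alpha_t)=0,-1,-2$ in the three cases. The *support* of a root is the set of $s$ for which $\alpha_s$ has a nonzero coefficient.

Put $N(w)=\{\gamma>0:w\gamma<0\}$. A *descent* of $w$ is an $s$ with $\alpha_s\in N(w)$. We write $w=x\cdot v$, and say that $w$ *ends with* $v$, if $w=xv$ and $\ell(w)=\ell(x)+\ell(v)$.

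An *expression* of $w$ will always mean a word for $w$ of minimal length in $W$. By Tits' theorem, all expressions of $w$ are braid equivalent, and a word that is not an expression is braid equivalent to one with a factor $ss$. Inspecting the braid moves gives:

**(W)** If an arrow joins $s$ and $t$, then the last letter belonging to $\{s,t\}$ is the same in all expressions of $w$.

In an expression $r_1\cdots r_n$ of $w$, give position $j$ the *label* $\gamma_j=r_n\cdots r_{j+1}\alpha_{r_j}$. The labels are distinct and form $N(w)$. Deleting the letter labelled $\alpha_t$ gives an expression of $wt$. A commutation interchanges two orthogonal labels. A move $sts\leftrightarrow tst$ reverses a triple of labels $\gamma,\gamma+\gamma',\gamma'$ with $B(\gamma,\gamma')=-1$. Thus two labels with $|B|\ge2$ occur in the same order in all expressions.

If $s\sim t$, then $w$ ends with $st$ exactly when $\alpha_t,\alpha_s+\alpha_t\in N(w)$. When $\alpha_s\notin N(w)$, the second membership implies the first.

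Call a position *loose* if its label is a simple root, or if its label is $\alpha_s+\alpha_t$ where $s\sim t$ and $w$ ends with $st$. The next lemma is a version of the small-root argument of Brink and Howlett [BH].

**Lemma 1.** *Let $j$ be loose, and put $\tau_i=r_i\cdots r_{j+1}\alpha_{r_j}$ for $i\ge j$. For $i>j$, no arrow joins $r_i$ to a vertex of $\operatorname{supp}\tau_{i-1}$.*

*Proof.* In some expression, the label $\gamma_j$ is last, or is followed only by a label pairing with it to $1$. Hence $|B(\tau_{i-1},\alpha_{r_i})|=|B(\gamma_j,\gamma_i)|\le1$ for $i>j$.

The $\tau_i$ are positive roots with integer coefficients. Suppose inductively that no arrow joins two vertices of $\operatorname{supp}\tau_{i-1}$. If $r_i$ belongs to this support, the assertion for $i$ follows. If it does not, an arrow joining $r_i$ to the support would give $B(\tau_{i-1},\alpha_{r_i})\le-2$. Since $\operatorname{supp}\tau_i\subseteq\operatorname{supp}\tau_{i-1}\cup\{r_i\}$, the induction continues. ∎

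A plain channel $z$ from $s$ to $t$ satisfies $z\alpha_t=\alpha_s$ and $sz\approx zt$. The following converse goes back to Deodhar [De].

**Lemma 2.** *If $u\alpha_t=\alpha_s$, then some expression of $u$ is a plain channel from $s$ to $t$.*

*Proof.* If $u\ne1$, take a descent $r$ of $u$. Then $r\ne t$, and $u\cdot t=s\cdot u$ has both $r$ and $t$ as descents. So $\langle r,t\rangle$ is finite and $ut$ ends with its longest element. Thus $u$ ends with the block $r$ if $r\perp t$, and with the block $tr$ if $r\sim t$. Remove this block and use induction. ∎

## 3. One-sided cancellation

Let $\equiv_R$ be the congruence on words generated by braid moves, $ss=s$, and $sts=st$ for $s\to t$. Define $\equiv_L$ in the same way, using $tst=st$ for $s\to t$. Together they generate the congruence defining $M$. Reversing all words and all arrows interchanges them, and interchanges channels with dual channels. We call this *duality*.

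A block $b$ from $s$ to $t$ satisfies $sbt\equiv_R sb$. By inserting and then deleting the intermediate tokens, we obtain
$$szt\equiv_R sz\qquad\text{for every channel $z$ from $s$ to $t$.}\tag{1}$$

For $w\in W$, let $D(w)$ be the set of $s$ such that $w$ has an expression $yaz$, where $a$ is a letter and $z$ is a channel from $a$ to $s$. Call such an expression a *witness*. Every descent of $w$ lies in $D(w)$.

The *leading* letters of a witness are the displayed $a$ and the first letters of the two-letter blocks of $z$. We will use the following observation twice.

**(L)** Deleting a non-leading letter from a witness leaves a word $y'a'z'$ in which $z'$ is a channel from $a'$ to $s$.

This is clear for a letter of $y$ or a one-letter block. If the second letter of a two-letter block is deleted, its first letter serves as $a'$.

**Lemma 3.** *Let $s\in D(w)$.*

*(a) If $t\neq s$ is a descent of $w$, then $s\in D(wt)$, and there is no arrow $t\to s$.*

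*(b) If $s\sim t$ and $w=w'\cdot s\cdot t$, then $t\in D(w')$.*

*Proof.* Fix a witness $yaz$ of length $n$ and a loose position $j$, with roots $\tau_i$ as in Lemma 1. A *boundary* is the last position of $ya$ or of a block of $z$. Each boundary $i$ has a token $a_i$. For boundaries $i\ge j$ put $h_i=B(\tau_i,\alpha_{a_i})$.

The value $h_i$ does not change across a non-arrow block lying after $j$, since both roots are moved by the same element. At both ends of an arrow block lying after $j$, the token is outside the support of $\tau_i$ by Lemma 1, so $h_i\le0$ there. Therefore:

$(*)$ If some $h_i$ is positive, then no arrow block lies after $j$ and all the $h_i$ are equal.

If $j$ is not in $y$, the first value of $h_i$ is as follows.

| Letter in position $j$ | First value |
|---|---|
| the displayed $a$ | $2$ |
| first letter of a two-letter block | $1$ |
| second letter of a two-letter block | $-1$ |
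| one-letter block | $0$ or $-2$ |

(a) Let $j$ have label $\alpha_t$. Then $h_n=B(\alpha_t,\alpha_s)\le0$, so $j$ is not leading, by $(*)$. By (L), deleting it gives a witness for $s\in D(wt)$.

In a witness, no letter after the last $s$ has an arrow to $s$. Since $t$ is a descent, (W) excludes $t\to s$.

(b) Let $j$ have label $\alpha_s+\alpha_t$. Then $h_n=1$, so $(*)$ applies.

If $j$ is in $y$, then $z$ is plain, so $s$ is a descent of $w$. Then $w'\alpha_t=w\alpha_s<0$, and $t\in D(w')$.

Otherwise the table shows that $z=z_1\,rb\,z_2$, where $rb$ is a block from $b$ to $r$ and $j$ is the position of $r$. The channel $z_2$ is plain, so $z_2\alpha_s=\alpha_r$. The label of $j$ gives $z_2(\alpha_s+\alpha_t)=\alpha_r+\alpha_b$. Hence $z_2\alpha_t=\alpha_b$, and $rbz_2=z_2st$ in $W$. Thus $yaz_1z_2$ is an expression of $w'$. By Lemma 2, $z_2$ can be rewritten as a channel from $b$ to $t$, which gives a witness for $t\in D(w')$. ∎

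Applying Lemma 3 one block at a time, we find that for a channel $z$ from $s$ to $t$ with $\ell(wz)=\ell(w)+|z|$,
$$s\in D(w)\iff t\in D(wz).\tag{2}$$

**Proposition 4.** *For a word $u=r_1\cdots r_n$ the following are equivalent.*

1. *$u$ is a shortest word in its $\equiv_R$-class.*
2. *No word braid equivalent to $u$ has a factor $szt$ with $z$ a channel from $s$ to $t$.*
3. *$r_i\notin D(r_1\cdots r_{i-1})$ for all $i$.*

*Call such words right-reduced. Two $\equiv_R$-equivalent right-reduced words are braid equivalent.*

*Proof.* Let words act on $W$ by $w\circ s=w$ if $s\in D(w)$, and $w\circ s=ws$ otherwise. We check that this action respects $\equiv_R$.

Always $s\in D(w\circ s)$. If $s\perp t$ or $s\to t$, then (2) shows that $s\in D(w)$ if and only if $s\in D(w\circ t)$. These facts give idempotence, the commutations, and $sts=st$ for $s\to t$.

Now let $s\sim t$.

- If $s,t\in D(w)$, both $sts$ and $tst$ fix $w$.
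- If $s,t\notin D(w)$, then $t\notin D(ws)$ and $s\notin D(wst)$ by Lemma 3. So $w\circ sts=wsts$, and symmetrically $w\circ tst=wtst=wsts$.
- If, say, $s\in D(w)$ and $t\notin D(w)$, then $w\circ ts$ is $w\cdot t$ or $w\cdot t\cdot s$. In either case $t\in D(w\circ ts)$, so $w\circ tst=w\circ ts=w\circ sts$.

Hence $1\circ u$ depends only on the $\equiv_R$-class of $u$.

Statement 1 implies 2 by (1). If 3 first fails at $i$, then $r_1\cdots r_{i-1}$ is an expression and is braid equivalent to a witness for $r_i$, so 2 fails. Finally, assume 3. Then $u$ is an expression of $1\circ u$. Any $v\equiv_R u$ has $|v|\ge\ell(1\circ v)=n$, and if equality holds then $v$ is an expression of the same element. This proves 1 and the last assertion. ∎

Dually, let $D'(w)$ be the set of $s$ such that $w$ has an expression $zay$ with $z$ a dual channel from $s$ to $a$, and define *left-reduced* words. A word is reduced exactly when it is both right-reduced and left-reduced.

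## 4. Proof of Theorem B

In an expression $r_1\cdots r_n$, call position $i$, or its label, *right-redundant* if $r_i\in D(r_1\cdots r_{i-1})$. Call it *left-redundant* if $r_i\in D'(r_{i+1}\cdots r_n)$. Deleting such a letter preserves the $\equiv_R$-class or the $\equiv_L$-class, respectively.

**Lemma 5.** *Among the labels that are right-redundant in some expression of $w$, let $\beta$ have least height. Then $\beta$ is right-redundant in every expression of $w$, and it is never the middle label of a move $sts\leftrightarrow tst$. The same holds for left-redundant labels.*

*Proof.* Take an expression in which $\beta$ is right-redundant, and apply a braid move. If the move does not involve $\beta$, redundancy persists. By (2), it also persists if $\beta$ takes part in a commutation or is an outer label of a triple.

Suppose that $\beta$ labels the middle letter in $x\,sts$. Then $t\in D(xs)$, so $t\in D(x)$ by Lemma 3(a). After the move, the first letter of $tst$ is therefore right-redundant. Its label has smaller height than $\beta$, because the middle label is the sum of the outer ones. This is a contradiction.

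Since braid moves connect all expressions, the assertions about $\beta$ follow. The argument for left-redundant labels is symmetric. ∎

**Lemma 6.** *Suppose that a word $u_0$ is neither right-reduced nor left-reduced. Then there are shorter words $u_R\equiv_R u_0$ and $u_L\equiv_L u_0$ that are connected by a chain of $\equiv_R$- and $\equiv_L$-equivalences through words shorter than $u_0$.*

*Proof.* If $u_0$ is not an expression, it is braid equivalent to a word containing $ss$. Deleting one $s$ gives $u_R=u_L$.

Otherwise let $\beta$ and $\beta'$ be right- and left-redundant labels as in Lemma 5. For $u\approx u_0$, write $u\setminus\beta$ for the word obtained by deleting the letter labelled $\beta$. Then $u\setminus\beta\equiv_R u_0$ and $u\setminus\beta'\equiv_L u_0$.

If $\beta=\beta'$, we are done. If $\beta$ precedes $\beta'$ in some $u$, the two deletions do not interfere:
$$u\setminus\beta\ \equiv_L\ u\setminus\{\beta,\beta'\}\ \equiv_R\ u\setminus\beta'.$$

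So assume that $\beta'$ precedes $\beta$ in every $u\approx u_0$. Then no braid move involves both labels. Neither is ever a middle label, so a move involving one of them becomes trivial once that letter is deleted. Hence
$$\text{the braid class of }u\setminus\{\beta,\beta'\}\text{ does not depend on }u.\tag{3}$$

Choose $u=yaz\,s\,v$, where the displayed $s$ has label $\beta$ and $yaz$ is a witness for $s$. The letter $r$ labelled $\beta'$ lies in $yaz$. We claim that it is not leading.

Suppose it is. Then $r$ is the displayed $a$, or it begins a block $rb$. Let $z_2$ be the part of $z$ after $r$ or after $rb$, respectively. It is a channel from $r$ to $s$. We have $r\in D'(z_2sv)$, using the dual of Lemma 3(a) in the second case.

Move along $z_2$ from left to right. By the dual of (2), the current token stays in $D'$ of the remaining suffix as long as we pass non-arrow blocks. By the dual of Lemma 3(a), the next block then cannot be an arrow block. So $z_2$ is plain, and $z_2s\approx rz_2$.

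In the first case, $rz_2s\approx rrz_2$, contradicting that $u$ is an expression. In the second, $rbz_2s\approx rbr\,z_2$. Since $z_2\alpha_s=\alpha_r$, the outer letters of $rbr$ have labels $\beta'$ and $\beta$. A braid move interchanges them, contrary to our assumption. This proves the claim.

By (L) and (1), $u\setminus\beta'\equiv_R u\setminus\{\beta,\beta'\}$. By duality there is $u'\approx u_0$ with $u'\setminus\beta\equiv_L u'\setminus\{\beta,\beta'\}$. By (3), the words $u_L=u\setminus\beta'$ and $u_R=u'\setminus\beta$ are connected as required. ∎

*Proof of Theorem B.* Cancellations are valid in $M$ by (1) and its dual.

We construct a map $\nu$ from words to $W$ by induction on length, such that $\nu(u)=\nu(v)$ whenever $u\equiv_Rv$ or $u\equiv_Lv$. If $u$ is reduced, let $\nu(u)$ be its image in $W$. Otherwise put $\nu(u)=\nu(u')$, where $u'$ is any shorter word with $u'\equiv_Ru$ or $u'\equiv_Lu$. By induction and Lemma 6, the choice of $u'$ does not matter. The definition is invariant under braid moves.

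To complete the induction, let $u\equiv_Rv$ with $|v|\le|u|$. If $u$ is right-reduced, then $u\approx v$ by Proposition 4. Otherwise $\nu(u)$ and $\nu(v)$ both equal the value of $\nu$ on a shortest word of their $\equiv_R$-class. The case of $\equiv_L$ is dual.

Thus $\nu$ factors through $M$. Two reduced words that are equal in $M$ are therefore expressions of the same element of $W$, and so are braid equivalent. The remaining assertions follow because cancellations shorten words and braid classes are finite. ∎

## 5. Proof of Theorem A

For $J\subseteq V$, write $M_J$ for the monoid of the induced subgraph. Deleting a vertex (by sending it to $1$), erasing a connection, or orienting an edge yields a quotient of $M$.

Let $\Theta^{\rm op}$ be $\Theta$ with all arrows reversed. For idempotents $s,t$ we have
$$(1-s)(1-t)(1-s)=1-s-t+st+ts-sts.$$
It follows that $s\mapsto1-s$ defines an isomorphism
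$$K[\mathrm{HK}_\Theta]\cong K[\mathrm{HK}_{\Theta^{\rm op}}].\tag{4}$$

The next lemma collects elementary facts, most of which appear in [AD1].

**Lemma 7.** *(a) If $\Theta$ is critical, then $M$ is infinite, and $M_{V\setminus p}$ is finite for every $p$.*

*(b) A graph that is not admissible has a critical induced subgraph.*

*(c) In a nonempty admissible graph, no arrow joins two vertices of the same Coxeter component, and some Coxeter component has no incoming arrow.*

*Proof.* (a) The monoid of an unoriented graph is in bijection with its Coxeter group. The monoid of a directed cycle maps onto that of an oriented cycle, which is infinite [AD1]. Deleting a vertex from a critical graph leaves a graph whose underlying graph is a union of Dynkin diagrams.

(b) A shortest directed cycle has no chord, since a chord can be traversed in at least one direction. If there is no directed cycle, the Coxeter components are trees with no internal arrows. A tree that is not a Dynkin diagram contains $\tilde D_n$ or $\tilde E_n$.

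(c) Failure of either assertion produces a directed cycle. ∎

**Lemma 8.** *Suppose that $K[M]$ is right Noetherian and that $p\in J$ is connected to a vertex $y\notin J$. If $M_{J\setminus p}$ is finite, then so is $M_J$.*

*Proof.* By (4), we may assume $p\to y$ or $p\sim y$. Let $A=K[M_J]$ and $C=K[M_{J\setminus p}]$. Then $C\subseteq A$, with a retraction $\pi:A\to C$ sending $p$ to $1$. The formula
$$\varphi(m)=\begin{pmatrix}m&m-\pi(m)\\0&\pi(m)\end{pmatrix}$$
defines a representation of $M_J$. Put $E=\operatorname{diag}(1,0)$. It commutes with $\varphi(s)$ for $s\in J\setminus p$, and
$$\varphi(p)E\varphi(p)=E\varphi(p)E=\varphi(p)E.$$
So $\varphi$ extends to $K[M]$ by sending $y$ to $E$ and all remaining vertices to the identity.

The image is right Noetherian. Consider its right ideal generated by the elements $E\varphi(m)(1-E)$, $m\in M_J$. This ideal lies in the upper right corner, on which the image acts through $C$. Since $C$ is a finite $K$-module, so is the ideal.

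Thus all the elements $m-\pi(m)$ lie in a finitely generated $K$-submodule of $A$. Such a submodule involves only finitely many elements of $M_J$, so $M_J$ is finite. ∎

**Proposition 9.** *If $\Theta$ is admissible and $K[M]$ is right Noetherian, then $M$ is finite.*

*Proof.* Use induction on $|V|$, the empty graph being trivial. Let $P$ be a Coxeter component with no incoming arrow. Let $e\in M$ be represented by an expression of the longest element of the finite group $W_P$. Then $es=e$ for all $s\in P$.

*Step 1: $eM$ is finite.* Suppose $ms=m$ for all $s\in P$. For $c\notin P$ and $s\in P$, we have $mcs=mscs=msc=mc$. So every element of $eM$ is fixed by right multiplication by $P$. Hence $eM=eM_{V\setminus P}$, which is finite by induction.

*Step 2: right multiplication by $s\in P$ never decreases the word length of an element of $M$.* Let $u$ be a reduced word. If $s\in D(u)$, then $us=u$ in $M$. Otherwise $us$ is right-reduced, and in particular is an expression. By Theorem B, it suffices to show that $us$ is also left-reduced.

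Suppose that some $v\approx us$ has a factor $azt$, with $z$ a dual channel from $a$ to $t$. All tokens of $z$, and both letters of each two-letter block, lie in the Coxeter component of $a$.

If $a\in P$, then $z$ is plain, since no arrow enters $P$. Then $azt\approx ztt$, which is impossible in an expression.

If $a\notin P$, delete from $v$ the letter labelled $\alpha_s$. This letter is conjugate to $s$ in $W$, so it belongs to $P$. It is therefore outside the factor $azt$, or is a one-letter block of $z$. The resulting word is braid equivalent to $u$ and still admits a cancellation, a contradiction.

*Step 3.* The right ideal $MeM$ of $M$ is finitely generated, because $K[M]$ is right Noetherian. So it is contained in a finite union of sets $m_ieM$, and is finite by Step 1. By Step 2, each $m\in M$ is no longer than $me\in MeM$. Lengths in $M$ are thus bounded, and $M$ is finite. ∎

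*Proof of Theorem A.* 1 ⇒ 4. Passing to a quotient, we may assume that $\Theta$ is connected. If it is admissible, apply Proposition 9. Otherwise it has a critical induced subgraph, with vertex set $J$. If $J\neq V$, some $p\in J$ is connected to a vertex outside $J$, and Lemmas 7(a) and 8 contradict each other. So $\Theta$ is critical.

4 ⇒ 3. Vignéras [Vi, Théorème 2 of the arXiv version] proves that the generic Hecke algebra of a based root datum, over the integral polynomial ring in its parameters, is a finite module over its centre. Take the lattice of the datum to be the root lattice, set the parameters to $0$, and extend scalars to $K$. With $s=-T_s$, this gives statement 3 for unoriented extended Dynkin diagrams.

Statement 3 passes to quotients, so it holds for all critical graphs. It is clear for finite monoids. It also passes to tensor products, and $K[M]$ is the tensor product of the algebras of the connected components.

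3 ⇒ 1 and 2. By the Artin–Tate lemma, the centre is a finitely generated $K$-algebra, hence Noetherian.

2 ⇒ 1. Since $\mathrm{HK}_{\Theta^{\rm op}}$ is the opposite monoid of $M$, (4) shows that $K[M]$ is isomorphic to its opposite algebra. ∎

*Proof of Corollary D.* Here $\mathbb Q[M]$ is a quotient of an affine $0$-Hecke algebra, so it is Noetherian. Apply Theorem A. ∎

## 6. Proof of Theorem C

Assume that $\Theta$ is admissible. For a Coxeter component $P$, let $\Phi_P$ be its finite root system, and put $\Phi_0^+=\bigcup_P\Phi_P^+$. Write $x=x^P\cdot x_P$, with $x_P\in W_P$ and $x^P$ minimal in $xW_P$. Then $N(x)\cap\Phi_P=N(x_P)$, and this set determines $x_P$.

For $\gamma\in\Phi_P^+$ and a letter $t$, define a *step*
$$\gamma*t=\begin{cases}t\gamma&\text{if }t\in P\text{ and }\gamma\ne\alpha_t,\\ \gamma&\text{if }t\notin P\text{ and no arrow goes from $t$ to }\operatorname{supp}\gamma.\end{cases}$$
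In all other cases it is undefined. The step is *strict* if no arrow, in either direction, joins $t$ to $\operatorname{supp}\gamma$. In that case $\gamma*t=t\gamma$.

Composing steps, each word $v$ gives an injective partial map $\gamma\mapsto\gamma*v$ on $\Phi_0^+$. Say that $v$ *carries $\gamma$ strictly* if all the steps are defined and strict.

Both notions are invariant under braid moves. For a move inside $P$, either side is defined, and strict, exactly off the rank-two subsystem concerned. For a move outside $P$, only the set of letters matters. For a commutation of $s\in P$ with $t\notin P$, the step $s$ changes only the coefficient of $\alpha_s$, which is irrelevant to $t$. So both notions make sense for $v\in W$, using any expression.

A channel $z$ from $s$ to $t$ satisfies $\alpha_s*z=\alpha_t$. By Lemma 1, the roots $\tau_i$ of a loose position lie in $\Phi_0^+$ and are obtained from each other by strict steps.

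Call a pair $(x,s)$ *terminal* if $s$ is not a descent of $x$ and $x$ does not end with a block leading to $s$. Equivalently, $N(x)$ contains none of the roots
$$\alpha_s,\qquad \alpha_t\ \ (s\perp t\text{ or }s\to t),\qquad \alpha_s+\alpha_t\ \ (s\sim t).\tag{5}$$
For a terminal pair, $s\notin D(x)$.

We use the theorem of Le Conte de Poly-Barbut [LC] that the weak order of a finite Coxeter group is a semidistributive lattice. In particular, $a\vee b=a\vee c$ implies $a\vee(b\wedge c)=a\vee b$. Here $a\le b$ means that $a$ is a prefix of $b$, or equivalently that $N(a^{-1})\subseteq N(b^{-1})$.

**Lemma 10.** *Let $(x,s)$ be terminal, with $s\in P$. Let $\lambda$ be a linear functional with $\lambda\ge0$ on $N(x)$ and $\lambda(\alpha_s)>0$. Then $\lambda(\rho)>0$ for every $\rho\in N(x)\cap\Phi_P$ with $B(\rho,\alpha_s)\ge0$.*

*Proof.* Put $p=x_P$. By (5), $s$ is the only descent of $ps$. For $\beta\in N(p)$ we have $B(\beta,\alpha_s)\in\{0,\pm1\}$. If this value is $1$, then $\beta-\alpha_s\in N(p)$, so $\lambda(\beta)\ge\lambda(\alpha_s)>0$.

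Hence the $s$-invariant functional $\mu=\frac12(\lambda+\lambda\circ s)$ is nonnegative on $N(p)$, and positive on those members that are not orthogonal to $\alpha_s$. It agrees with $\lambda$ on roots orthogonal to $\alpha_s$. It remains to exclude a root $\rho\in N(p)$ with $\mu(\rho)=0$.

Choose $u\in W_P$ such that $\mu\circ u\ge0$ on $\Phi_P^+$ and
$$N(u^{-1})=\{\beta\in\Phi_P^+:\mu(\beta)<0\}.$$
(Perturb $\mu$ by a small positive multiple of the height function and take the chamber containing it.) Since $\mu\ge0$ on $N(p)$ and on $N(ps)$, the products $p\cdot u$ and $w=ps\cdot u$ are length additive.

The element $u^{-1}$ maps the positive roots of $\Phi_P$ killed by $\mu$ onto a standard parabolic positive system $\Phi_J^+$. Since $\alpha_s$ is one of these roots and is not a sum of two positive roots, $u^{-1}\alpha_s=\alpha_{s'}$ is simple. Thus $w=pus'$.

Suppose that $\rho$ exists. Then $pu$ inverts $u^{-1}\rho\in\Phi_J^+$, so it inverts some $\alpha_t$ with $t\in J$. The root $\beta=u\alpha_t$ lies in $N(p)$ and is killed by $\mu$, so it is orthogonal to $\alpha_s$. Hence $t\perp s'$, and both $s'$ and $t$ are descents of $w$.

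We have $ps\le w$. The roots $p\alpha_s$ and $-p\beta$ belong to $N((ps)^{-1})$, while
$$(ws')^{-1}(p\alpha_s)=\alpha_{s'}>0,\qquad (wt)^{-1}(-p\beta)=\alpha_t>0.$$
So $ps\not\le ws'$ and $ps\not\le wt$. Consequently $ws'\vee ps=w=ws'\vee wt$, and semidistributivity gives $ws'\vee(ps\wedge wt)=w$.

On the other hand, $ps\wedge wt<ps$, and $ps$ covers only $p$. So $ps\wedge wt\le p\le ws'$, a contradiction. ∎

A witness involves an unbounded sequence of blocks. The next result replaces it by a condition on a single factorization.

**Proposition 11.** *We have $s\notin D(w)$ if and only if there are a factorization $w=x\cdot v$ and a vertex $s'$ such that $(x,s')$ is terminal and $\alpha_{s'}*v=\alpha_s$.*

*Proof.* If $s\notin D(w)$, remove blocks from the end of $w$ for as long as possible, starting with token $s$. By (2), we stop at a terminal pair. The removed channel is the required $v$.

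For the converse, use induction on $\ell(v)$. We first dispose of two cases.

- If $v$ carries $\alpha_{s'}$ strictly, then $v\alpha_s=\alpha_{s'}$. Lemma 2 and (2) give $s\notin D(w)$.
- If $v=v'\cdot b$, with $b$ a block from $s''$ to $s$, then $\alpha_{s'}*v'=\alpha_{s''}$ by injectivity. Induction and (2) give $s\notin D(w)$.

Assume that neither case occurs. A step by $s$ never produces $\alpha_s$, so $s$ is not a descent of $v$. Thus $(v,s)$ is terminal.

Suppose that $s\in D(w)$. Then $N(w)$ contains a root $\sigma$ from (5); choose $\sigma=\alpha_s$ if possible. Concatenate expressions of $x$ and $v$. The position labelled $\sigma$ is loose, and it lies in $x$ because $\sigma\notin N(v)$. Hence $\rho=v\sigma$ belongs to $N(x)\cap\Phi_0^+$, and $v$ carries $\rho$ strictly to $\sigma$. Let $P$ be the component of $s$ and $s'$.

*Case 1: $\sigma\in\Phi_P$.* The roots $\rho$ and $\alpha_{s'}$ are moved by the same element of $W_P$. Since $P$ contains no arrow, $B(\rho,\alpha_{s'})=B(\sigma,\alpha_s)\ge0$.

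Write $v=v_1cv_2$, where $c$ is the first non-strict step for $\alpha_{s'}$. Then $a\to c$ for some $a\in\operatorname{supp}(v_1^{-1}\alpha_{s'})$. Let $\lambda(\beta)$ be the coefficient of $\alpha_a$ in $v_1^{-1}\beta$. Then $\lambda(\alpha_{s'})>0$, and $\lambda\ge0$ on $N(x)$ because $xv_1$ is length additive. Lemma 10 gives $\lambda(\rho)>0$. So the step $c$ is not strict for $\rho$, a contradiction.

*Case 2: $\sigma=\alpha_t$ with $t\notin P$.* Since $\rho\in N(x)$, the element $x$ has a descent $d\in\operatorname{supp}\rho$. As $d\notin P$ and $(x,s')$ is terminal, $d\to s'$.

Suppose that $d$ or $s'$ occurs in the expression of $v$, and consider the first such letter. Just before it, the images of $\rho$ and $\alpha_{s'}$ still have $d$ and $s'$, respectively, in their supports. A step $d$ would be undefined for the image of $\alpha_{s'}$, and a step $s'$ would not be strict for the image of $\rho$.

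So neither letter occurs. Then $t=d$ and $s=s'$, so $t\to s$, contrary to (5). ∎

*Proof of Theorem C.* Define the *type* of a factorization $x\cdot v$ to consist of

- the set $N(x)\cap\Phi_0^+$,
- the partial map $\gamma\mapsto\gamma*v$ on $\Phi_0^+$,
- the set of roots that $v$ carries strictly.

There are finitely many types. Let $T(w)$ be the set of types of all factorizations of $w$. By Proposition 11 and (5), $D(w)$ can be computed from $T(w)$.

We claim that if $\ell(wr)>\ell(w)$, then $T(wr)$ can be computed from $T(w)$ and $r$. Let $P$ be the component of $r$. The factorizations $wr=x\cdot v$ are of two kinds.

*First kind: $r$ is a descent of $v$.* These are exactly the factorizations $x\cdot(v'r)$ with $w=x\cdot v'$. Their types are obtained by appending the step $r$.

*Second kind: $r$ is not a descent of $v$.* The loose position labelled $\alpha_r$ lies in $x$. So $v$ carries $\rho=v\alpha_r\in\Phi_P^+$ strictly to $\alpha_r$. Deleting that letter gives $w=\bar x\cdot v$ with $x=\bar xs_\rho$, where $s_\rho$ is the reflection in $\rho$.

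Conversely, suppose that $w=\bar x\cdot v$ and that $v$ carries some $\rho$ strictly to $\alpha_r$. Then $wr=(\bar xs_\rho)v$, and this product is length additive exactly when $\ell(\bar x_Ps_\rho)=\ell(\bar x_P)+1$. These conditions, and the element $x_P=\bar x_Ps_\rho$, can be read from the type of $\bar x\cdot v$.

It remains to compute $N(x)\cap\Phi_Q$ for components $Q\ne P$. Put $g=x^P=\bar x^P$. For every $p\in W_P$,
$$N(gp)\cap\Phi_Q=\{\gamma\in N(g)\cap\Phi_Q:\text{ no arrow joins }\operatorname{supp}\gamma\text{ to a letter of }p\}.\tag{6}$$
Indeed, if there is no such arrow, then $p\gamma=\gamma$. Suppose instead that an arrow joins $d\in\operatorname{supp}\gamma$ to a letter $a$ of $p$. The factorization $g\cdot p$ gives an expression with an $a$ after every $d$. If $\gamma\in N(gp)$, then $d$ occurs in $(gp)_Q$, which gives an expression with a $d$ after every $a$. This contradicts (W), and (6) follows.

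Every letter of $\bar x_P$ occurs in $x_P$, since $\bar x_P<x_P$ in Bruhat order. By (6), $N(x)\cap\Phi_Q$ is therefore obtained from $N(\bar x)\cap\Phi_Q$ by discarding the roots whose support is joined by an arrow to a letter of $x_P$. This proves the claim.

Now form the finite automaton with initial state $T(1)$, a transition $T(w)\to T(wr)$ for each $r\notin D(w)$, and all states accepting. It is computable, and by Proposition 4 it accepts exactly the right-reduced words. The left-reduced words are the reversals of the right-reduced words of $\Theta^{\rm op}$. Intersecting the two regular languages gives a computable automaton for the reduced words.

By Theorem B, each element of $M$ has a nonempty finite set of reduced words. So $M$ is finite if and only if this regular language is finite, which is decidable. If $\Theta$ is not admissible, $M$ is infinite by Lemma 7. Finally, applying this test to each connected component decides statement 4 of Theorem A. ∎
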